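\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}

\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Brauer character degrees]{Brauer character degrees with large $p$-parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C30, 20C33}
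\keywords{Brauer characters; $p$-parts of character degrees; heights; Sylow $p$-subgroups}

\begin{abstract}
For every prime $p$, we show that no function of $|G|_p$ bounds the $p$-parts of the irreducible $p$-Brauer character degrees of a finite group $G$. This answers a question of Feit negatively in every characteristic. For $p\ge5$, the inequality $\varphi(1)_p\le |G|_p$ fails in all but finitely many alternating groups. For $p\ge 7$, the numbers $\varphi(1)_p$ are unbounded already on simple groups with $|G|_p=p^2$. We determine the supremum of $\varphi(1)_p$ for all but four values of $|G|_p$.
\end{abstract}

\maketitle

\section{Introduction}

All groups $G$ below are finite and $p$ denotes a prime. We write $\IBr(G)$ for the irreducible $p$-Brauer characters of $G$, $\chi^\circ$ for the restriction of an ordinary character $\chi$ to the $p$-regular elements, and $n_p$ for the $p$-part of a positive integer $n$.

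How do the numbers $\varphi(1)_p$, for $\varphi\in\IBr(G)$, compare with $|G|_p$? Much is known about lower bounds. If the Sylow $p$-subgroups of $G$ are not normal, then some $\varphi(1)_p$ exceeds $1$ by the It\^o--Michler theorem. Tong-Viet \cite{TV} proved that in this situation some $\varphi$ even satisfies $\varphi(1)_p^{\mu}>|G:\ker\varphi|_p$, where $\mu=9,3,2$ for $p=2$, $p=3$, $p\ge5$ respectively. Bessenrodt and Yang \cite{BY} bounded $|G:\OO_p(G)|_p$ by a fixed power of the largest $\varphi(1)_p$. See also \cite{NTT}.

Our subject is the opposite direction. For $p$-solvable groups the Fong--Swan theorem gives
\begin{equation}\label{eq:Feit}
\varphi(1)_p\le |G|_p\quad\text{for all }\varphi\in\IBr(G).
\end{equation}
Feit asked whether this holds in general, with strict inequality outside the blocks of defect zero (see \cite{Feit,XZZ}). The answer is positive for blocks with cyclic defect groups \cite{Roth}, and Xu, Zhang and Zhou \cite{XZZ} recently showed that it is positive for $2$-blocks with abelian defect groups. On the other hand, Thackray found a $2$-Brauer character of degree $2^9\cdot7$ of the McLaughlin group, whose Sylow $2$-subgroups have order $2^7$. We know of no earlier counterexample for an odd prime, and of no earlier result excluding a weaker bound such as $\varphi(1)_p\le|G|_p^2$. For related work on heights and degrees of Brauer characters, see \cite{KOW,LW,LWZ}.

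We measure the failure of \eqref{eq:Feit} by
\[
R_p(G)=\max\{\varphi(1)_p/|G|_p:\varphi\in\IBr(G)\}.
\]

\begin{thmA}
For every prime $p$ there is a constant $c>0$ such that $R_p(\Alt(n))>c\sqrt n$ for infinitely many $n$.
\end{thmA}

The characters in Theorem A come from blocks of symmetric groups of one fixed weight. These blocks have isomorphic defect groups and fall into finitely many Morita equivalence classes \cite{Scopes}. So the heights of Brauer characters can be unbounded within a single Morita equivalence class.

Once $p\ge5$, only finitely many alternating groups satisfy \eqref{eq:Feit}.

\begin{thmB}
Let $p\ge5$ be a prime. Then
\[
\lim_{n\to\infty}R_p(\Alt(n))=\infty .
\]
If $p\ge7$ and $\varepsilon>0$, then $R_p(\Alt(n))>n^{1/4-\varepsilon}$ for all sufficiently large $n$.
\end{thmB}

One might still hope for a bound $\varphi(1)_p\le F(|G|_p)$, at least when the Sylow $p$-subgroups are abelian. This already fails for the smallest noncyclic $p$-group.

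\begin{thmC}
Let $p\ge7$ be a prime and let $h\ge2$. For a set of primes $q$ of positive density, the group $\PSL_{2p-2}(q)$ has Sylow $p$-subgroups isomorphic to $C_p\times C_p$, and its principal $p$-block contains an irreducible Brauer character $\varphi$ with $\varphi(1)_p=p^h$.
\end{thmC}

Now put
\[
M(p^a)=\sup\{\varphi(1)_p: |G|_p=p^a,\ \varphi\in\IBr(G)\}.
\]
Outside four small cases, either \eqref{eq:Feit} holds for all groups with the given Sylow order or there is no bound at all.

\begin{thmD}
Let $p^a\notin\{9,25,27,81\}$ be a power of a prime $p$. Then
\[
M(p^a)=\begin{cases}
p^a,&\text{if $a\le1$, or if $p=2$ and $a\le5$},\\
\infty,&\text{otherwise}.
\end{cases}
\]
\end{thmD}

We do not determine $M$ at the four excluded values. The classification of finite simple groups is needed only for the upper bound when $p=2$.

The examples all arise in the same way. We take a family of blocks in which some irreducible Brauer character is a fixed integral combination of ordinary characters. Up to a known factor, its degree is a rational function of the parameters of the family. We show that this function has a simple $p$-adic zero in a region where the defect is constant, and approximate the zero by integers. For Theorem B the approximation must be made by $p$-cores of prescribed size. Here we use quadratic forms, as Granville and Ono \cite{GO} did to find blocks of defect zero.

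Section~\ref{sec:alt} contains the proofs of Theorems A and B, and Section~\ref{sec:Sylow} those of Theorems C and D.

\section{Brauer character degrees of alternating groups}\label{sec:alt}

We begin with some known facts. Let $v$ be the valuation on the $p$-adic integers $\ZZ_p$, with $v(p)=1$.

\begin{lemma}\label{lem:Hensel}
Let $\zeta\in\ZZ_p$, and let $f$ be a quotient of two polynomials over $\ZZ_p$ whose denominator is a unit at $\zeta$. Assume that $f(\zeta)\equiv0$ and $f'(\zeta)\not\equiv0\pmod p$. Then there is $\eta\in\zeta+p\ZZ_p$ such that $v(f(x))=v(x-\eta)$ for all $x\in\zeta+p\ZZ_p$.
\end{lemma}

\begin{proof}
Hensel's lemma gives a zero $\eta\in\zeta+p\ZZ_p$, and $f(x)/(x-\eta)\equiv f'(\zeta)\pmod p$ on this residue class.
\end{proof}

Our notation for symmetric groups is that of \cite{James}. Thus $\chi^\lambda$ is the ordinary character of the Specht module $S^\lambda$, and $D^\mu$ is the simple module in characteristic $p$ labelled by a $p$-regular partition $\mu$. If $[S^\lambda:D^\mu]\ne0$, then $\mu\unrhd\lambda$ and the two partitions have the same $p$-core.

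\begin{lemma}\label{lem:known}
Let $\lambda$ and $\mu$ be partitions of the same integer, with $\mu$ being $p$-regular.
\begin{enumerate}
\item[$(i)$] If $\lambda_i=\mu_i$ for all $i>r$, then $[S^\lambda:D^\mu]=[S^{(\lambda_1,\dots,\lambda_r)}:D^{(\mu_1,\dots,\mu_r)}]$.
\item[$(ii)$] Suppose that $\lambda$, $\mu$ and $\omega$ are partitions with at most $r$ parts, and that $\omega_i-\omega_{i+1}=p-1$ for $1\le i<r$. Then $[S^{\omega+p\lambda}:D^{\omega+p\mu}]=[S^\lambda:D^\mu]$.
\item[$(iii)$] If $p\mid w$, $w>p$ and $1\le k\le p-1$, then $S^{(w-k,1^k)}$ has exactly two composition factors, namely $D^{(w-k,1^k)}$ and $D^{(w-k+1,1^{k-1})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is a case of Donkin's row removal theorem \cite{Donkin1}.

Part $(ii)$ is due to Donkin \cite{Donkin2} and Erdmann \cite{Erdmann2}. Indeed, $[S^\lambda:D^\mu]$ is the multiplicity of the induced module $\nabla(\lambda)$ in the tilting module $T(\mu)$ of $\GL_r$. If $F$ denotes the Frobenius twist, then $T(\omega+p\mu)\cong\nabla(\omega)\otimes T(\mu)^F$ and $\nabla(\omega+p\lambda)\cong\nabla(\omega)\otimes\nabla(\lambda)^F$.

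Part $(iii)$ is Peel's theorem \cite[Theorem 24.1]{James} if $p$ is odd. For $p=2$ it is the familiar structure of the natural permutation module.
\end{proof}

For the rest of this section we fix
\[
\delta=(p-1)p^p,\qquad w=p+\delta,\qquad C=p^{w-p}\,(w!)_p .
\]
Call $y=(y_1,\dots,y_{p-1})\in\ZZ^{p-1}$ \emph{admissible} if $y_j\equiv j\pmod p$ and $y_j>p^2$ for all $j$. A $\beta$-set of a partition $\lambda$ is a translate of $\{\lambda_i-i:i\ge1\}$. Its elements are called beads, and the other integers are called gaps. For admissible $y$, let $\kappa=\kappa(y)$ be the $p$-core with $\beta$-set
\[
\{-pm:m\ge0\}\ \cup\ \bigcup_{j=1}^{p-1}\{-y_j-pm:m\ge0\},
\]
and put $n(y)=|\kappa|+pw$. The $p$ largest beads are $0,-p,\dots,-(p-1)p$. Hence $\kappa_i-\kappa_{i+1}=p-1$ for $1\le i<p$. If $\nu$ is a partition with at most $p$ parts, then $\kappa+p\nu$ is obtained by moving these beads within $p\ZZ$, so it has $p$-core $\kappa$.

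\begin{lemma}\label{lem:irr}
For every admissible $y$, the class function
\[
\varphi_y=\sum_{k=0}^{p-1}(-1)^{p-1-k}\bigl(\chi^{\kappa+p(w-k,1^k)}\bigr)^\circ
\]
is an irreducible Brauer character of $\Sym(n(y))$.
\end{lemma}

\begin{proof}
Let $\nu=(w-k,1^k)$ with $0\le k\le p-1$, and let $D^\lambda$ be a composition factor of $S^{\kappa+p\nu}$. The diagram of $\lambda$ contains its $p$-core $\kappa$. Since $\lambda\unrhd\kappa+p\nu$, the remaining $pw$ nodes all lie in the first $p$ rows. So the $\beta$-sets of $\lambda$ and $\kappa$ differ only in their $p$ largest beads. As the $p$-cores agree, these beads of $\lambda$ also lie in $p\ZZ$. Thus $\lambda=\kappa+p\mu$ for a partition $\mu\unrhd\nu$ with at most $p$ parts. Such a $\mu$ is $p$-regular because $\mu_1>w/2$.

Parts $(i)$ and $(ii)$ of Lemma~\ref{lem:known}, with $r=p$, now give
\[
[S^{\kappa+p\nu}:D^{\kappa+p\mu}]=[S^\nu:D^\mu].
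\]
By part $(iii)$, the sum defining $\varphi_y$ telescopes to the Brauer character of $D^{\kappa+p(w-p+1,1^{p-1})}$.
\end{proof}

Next we compute the degree. Let $t_1,\dots,t_{p-1}$ be indeterminates, and let $\cA$ be the ring of fractions with numerator in $\ZZ[t]$ and denominator in $1+p\ZZ[t]$. For $c\in\ZZ$ set $E(c)=\prod_{j=1}^{p-1}(1+pct_j)^{-1}\in\cA$, and define
\[
f=\sum_{k=0}^{p-1}(-1)^k\binom{w-1}{k}\prod_{c=1}^{k}E(-c)\prod_{c=1}^{p-1-k}E(\delta+c)\ \in\cA .
\]
Let $g(y)$ be the value of $f/p^p$ at $t_j=1/y_j$. This makes sense on the set
\[
Y=\{y\in\ZZ_p^{\,p-1}:y_j\equiv j\ (\mathrm{mod}\ p)\text{ for all }j\}.
\]

\begin{lemma}\label{lem:degree}
Let $y$ be admissible and $n=n(y)$. Then
\[
R_p(\Alt(n))\ \ge\ \frac{\varphi_y(1)_p}{(n!)_p}\ =\ \frac{p^{v(g(y))}}{C}.
\]
\end{lemma}

\begin{proof}
Let $H(\lambda)$ be the product of the hook lengths of $\lambda$. It is the product of the differences $b-b'$ over all beads $b$ and gaps $b'<b$. Let $\nu$ be a partition of $w$ with at most $p$ parts. We claim that
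\begin{equation}\label{eq:hooks}
H(\kappa+p\nu)=H(\kappa)\,p^wH(\nu)\prod_{c}\prod_{j=1}^{p-1}(y_j+pc),
\end{equation}
where $c$ runs over the contents of the nodes of $\nu$.

The pairs with $b,b'\in p\ZZ$ contribute $p^wH(\nu)$. Every bead outside $p\ZZ$ is smaller than every gap in $p\ZZ$, so the pairs with $b\notin p\ZZ$ are the same as for $\kappa$. Finally, adding a node of content $c$ to $\nu$ moves a bead from $pc$ to $p(c+1)$. This multiplies the product of its distances to the smaller gaps in $-y_j+p\ZZ$ by $y_j+pc$. This proves \eqref{eq:hooks}.

For $\nu=(w-k,1^k)$ we have $w!/H(\nu)=\binom{w-1}{k}$, and the contents are $-k,\dots,\delta+p-1-k$. With $t_j=1/y_j$, the hook formula therefore gives
\[
\varphi_y(1)=\pm\frac{n!}{p^w\,w!}\cdot\frac{E(0)E(1)\cdots E(\delta)}{H(\kappa)\,(y_1\cdots y_{p-1})^w}\cdot p^pg(y).
\]
The middle factor is a $p$-adic unit, and the stated equality follows.

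An irreducible constituent of the restriction of $\varphi_y$ to $\Alt(n)$ has degree $\varphi_y(1)$ or $\varphi_y(1)/2$. Since $|\Alt(n)|=n!/2$, we also obtain the inequality.
\end{proof}

The value of $\delta$ was chosen to make the next lemma true.

\begin{lemma}\label{lem:key}
We have $f\in p^p\cA$. For all $y\in Y$ and $1\le j\le p-1$,
\[
g(y)\equiv0\quad\text{and}\quad\frac{\partial g}{\partial y_j}(y)\equiv\frac1j\pmod p .
\]
\end{lemma}

\begin{proof}
For a symmetric function $u$ of $z_1,\dots,z_p$, put
\[
\Lambda(u)=\sum_{k=0}^{p-1}(-1)^k\binom{p-1}{k}\,u(-k,1-k,\dots,p-1-k),
\]
and let $f_0=\Lambda(E(z_1)\cdots E(z_p))\in\cA$.

\medskip
(1) $f\equiv p^p+f_0\pmod{p^{p+1}\cA}$.

We have $E(0)=1$, $E(c)\equiv1\pmod p$ and $E(\delta+c)\equiv E(c)\pmod{p^{p+1}}$. Also $\binom{w-1}{k}\equiv\binom{p-1}{k}\pmod{p^p}$ for $k<p$. Write each product occurring in $f$ as $1$ plus an element of $p\cA$. Since $\Lambda(1)=0$, we get
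\[
f-f_0\equiv\sum_{k=0}^{p-1}(-1)^k\binom{w-1}{k}=(-1)^{p-1}\binom{w-2}{p-1}\pmod{p^{p+1}}.
\]
The right-hand side equals $(-1)^{p-1}\frac{\delta}{p-1}\binom{\delta+p-2}{p-2}$, which is congruent to $p^p$ modulo $p^{p+1}$.

\medskip
(2) Let $u\in\ZZ[z_1,\dots,z_p]$ be symmetric. Then $p\mid\Lambda(u)$, and $\Lambda(u)=0$ if $\deg u<p-1$. Moreover $\Lambda(\sum_i z_i^{p-1})=p!$.

The arguments $-k,\dots,p-1-k$ form a complete system of residues. So $P(k)=u(-k,\dots,p-1-k)$ is constant modulo $p$, and $p\mid\Lambda(u)$. Next, $P$ is a polynomial in $k$ of degree at most $\deg u$, and $\Lambda(u)$ is $(-1)^{p-1}$ times its $(p-1)$st finite difference at $0$. This gives the second assertion. For $u=\sum_i z_i^{p-1}$ the leading term of $P$ is $p(-k)^{p-1}$, which gives the third.

\medskip
(3) Let $\sigma_i$ be the $i$th elementary symmetric polynomial in $t_1,\dots,t_{p-1}$, and let $I$ be the ideal of $\ZZ[t]$ generated by $\sigma_1,\dots,\sigma_{p-2}$. Then $f_0\equiv p^p(\sigma_{p-1}+s)\pmod{p^{p+1}\cA}$ for some $s\in I^2$.

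Expand
\[
E(z_1)\cdots E(z_p)=\prod_{i,j}(1+pz_it_j)^{-1}=\sum_{m\ge0}p^mu_m .
\]
Here $u_m\in\ZZ[z,t]$ is symmetric and homogeneous of degree $m$ in each of the two sets of variables. By (2), $p^m\Lambda(u_m)$ vanishes for $m<p-1$ and is divisible by $p^{p+1}$ for $m\ge p$. Hence $f_0\equiv p^{p-1}\Lambda(u_{p-1})$.

By (2) again, $\Lambda(u_{p-1})/p$ is an integral symmetric polynomial in $t$, homogeneous of degree $p-1$. It thus has the form $b\sigma_{p-1}+s$, where $b\in\ZZ$ and $s$ is an integral combination of products of at least two of $\sigma_1,\dots,\sigma_{p-2}$. To find $b$, specialize $\sigma_1,\dots,\sigma_{p-2}$ to $0$. Then $E(z)$ becomes $(1+p^{p-1}z^{p-1}\sigma_{p-1})^{-1}$, so $u_{p-1}$ becomes $-\sigma_{p-1}\sum_iz_i^{p-1}$. By (2) and Wilson's theorem, $b=-(p-1)!\equiv1\pmod p$.

\medskip
(4) By (1) and (3), we have $f\in p^p\cA$ and
\[
f/p^p\equiv1+t_1\cdots t_{p-1}+s\pmod{p\cA}.
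\]
For $y\in Y$, the numbers $t_j=1/y_j$ run through the nonzero residues modulo $p$. So $\sigma_1,\dots,\sigma_{p-2}$ vanish modulo $p$ at this point, and $t_1\cdots t_{p-1}\equiv-1$. As $s\in I^2$, both $s$ and its first derivatives vanish there modulo $p$. Hence $g(y)\equiv0$ and $\partial g/\partial y_j\equiv-t_1\cdots t_{p-1}/y_j\equiv1/j$.
\end{proof}

This is enough for Theorem A.

\begin{theorem}
For every prime $p$ there is $c>0$ such that $R_p(\Alt(n))>c\sqrt n$ for infinitely many $n$.
\end{theorem}

\begin{proof}
Fix $y_j=p^2+j$ for $j\ge2$. By Lemmas~\ref{lem:key} and~\ref{lem:Hensel}, there is $\eta\in1+p\ZZ_p$ with $v(g(y))=v(y_1-\eta)$ whenever $y_1\equiv1\pmod p$. Given $h\ge1$, choose an integer $y_1\equiv\eta\pmod{p^h}$ with $p^2<y_1\le p^2+p^h$, and let $n=n(y)$. Lemma~\ref{lem:degree} gives $R_p(\Alt(n))\ge p^h/C$. In particular, infinitely many $n$ arise as $h$ grows. All hook lengths of $\kappa(y)$ are less than $\max_jy_j$, so $n\le(p^2+p^h)^2+pw$. The theorem follows.
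\end{proof}

For instance, if $p=2$, then $w=6$, $C=2^8$ and
\[
g(y)=-\frac{y(y+13)}{(y+10)(y-2)}.
\]
Taking $y=499$, we find a simple module of $\Sym(31137)$ whose dimension has $2$-part $2\,|\Sym(31137)|_2$.

\medskip
To reach every large $n$, assume that $p\ge5$ and consider the lattice
\[
L=\Bigl\{(x_0,\dots,x_{p-1})\in\ZZ^p:\sum_ix_i=0\Bigr\},\qquad Q(x)=\frac12\sum_ix_i^2 .
\]
It has rank $d=p-1$ and determinant $p$, and $Q$ is integer-valued on it. We use $x_1,\dots,x_{p-1}$ as coordinates.

\begin{lemma}\label{lem:lattice}
Let $U$ be a nonempty open cone in $L\otimes\mathbb R$, let $m=p^h$ with $h\ge1$, and let $\varepsilon>0$. Let $N$ be a positive integer, and let $\xi\in L\otimes\ZZ_p$ be a solution of $Q(\xi)=N$ at which the gradient of $Q$ is nonzero modulo $p$. Assume one of the following.
\begin{enumerate}
\item[$(i)$] $N$ is sufficiently large in terms of $p$, $U$ and $m$.
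\item[$(ii)$] $p\ge7$ and $N/m^{4+\varepsilon}$ is sufficiently large in terms of $p$, $U$ and $\varepsilon$.
\end{enumerate}
Then there is $x\in L\cap U$ with $Q(x)=N$ and $x\equiv\xi\pmod m$.
\end{lemma}

\begin{proof}
Let $r\ne p$ be a prime. The form $Q$ is nondegenerate over $\FF_r$, of even dimension $d\ge4$. So $Q(x)=N$ has $r^{d-1}\pm r^{d/2-1}$ solutions over $\FF_r$ if $r\nmid N$, and $r^{d-1}\pm(r^{d/2}-r^{d/2-1})$ solutions if $r\mid N$. The nonzero solutions are nonsingular. By Hensel's lemma, the $r$-adic density $\tau_r$ of solutions is therefore at least $1-r^{-2}$ if $r\nmid N$, and at least $1-r^{-1}$ if $r\mid N$. The density $\tau_p$ of solutions congruent to $\xi$ modulo $m$ is $m^{1-d}$. In particular, the problem is solvable over every ring of $r$-adic integers, and $\prod_r\tau_r\gg_m1/\log N$.

Sardari \cite[Theorem 1.2]{Sardari} proved the following for nondegenerate integral forms in at least five variables. If the equation with its congruence condition is everywhere locally solvable and $N\gg m^{4+\varepsilon}$, then it has an integral solution $x$ with $x/\sqrt N$ in a prescribed ball on the unit quadric. Applied to $2Q(x)=2N$, this settles case $(ii)$.

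In case $(i)$ we allow $d=4$ and use the classical argument with theta series. There are finitely many cosets of $mL$ in $L$, so we may fix the coset $K$ determined by $\xi$. Let $X_N=\{x\in K:Q(x)=N\}$. If $P$ is a homogeneous harmonic polynomial of degree $k$, then $\sum_{x\in K}P(x)\exp(2\pi iQ(x)z)$ is a modular form of weight $d/2+k$ for a congruence subgroup, and it is cuspidal if $k>0$. The $N$th coefficient of such a cusp form of weight $l$ is $O(N^{l/2-1/5})$. For these facts see \cite{Iwaniec}. For $P=1$, Siegel's theorem for lattice cosets \cite{Blij} shows that the $N$th coefficient of the Eisenstein part is a positive constant times $N^{d/2-1}\prod_r\tau_r$. Since $d/2-1>d/4-1/5$, we obtain for large $N$
\[
|X_N|\gg\frac{N^{d/2-1}}{\log N},\qquad
\sum_{x\in X_N}P\bigl(x/\sqrt N\bigr)=O(N^{d/4-1/5})=o(|X_N|)\quad(k>0).
\]
By Weyl's criterion, the sets $X_N/\sqrt N$ become equidistributed on the sphere $Q=1$. Hence $X_N$ meets $U$ when $N$ is large.
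\end{proof}

We can now prove Theorem B.

\begin{theorem}
If $p\ge5$, then $R_p(\Alt(n))\to\infty$ as $n\to\infty$. If $p\ge7$ and $\varepsilon>0$, then $R_p(\Alt(n))>n^{1/4-\varepsilon}$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $n$ be large and put $N=p\bigl(n-pw+(p^2-1)/24\bigr)$, an integer divisible by $p$. Let $X$ be the set of $x\in L\otimes\ZZ_p$ with $x_j\equiv-j\pmod p$ for all $j$. For $x\in X$, define $y(x)\in Y$ by $y_j=x_0-x_j$.

\medskip
(1) If $x\in X\cap L$, $Q(x)=N$ and $y(x)$ is admissible, then $n(y(x))=n$.

After translation by $x_0$, the largest beads of $\kappa(y(x))$ in the residue classes modulo $p$ are $x_0,\dots,x_{p-1}$. Write $x_i=r_i+pm_i$ with $|r_i|<p/2$, so that $\sum_im_i=0$. Taking all $m_i=0$ would give the empty partition. Comparing the two sets of beads, we get the formula of Garvan, Kim and Stanton \cite{GKS}:
\[
|\kappa(y(x))|=\sum_i\Bigl(r_im_i+\frac{p\,m_i(m_i+1)}{2}\Bigr)=\frac{Q(x)}{p}-\frac{p^2-1}{24}.
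\]
This equals $n-pw$.

\medskip
(2) There is $\xi\in X$ with $Q(\xi)=N$ and $g(y(\xi))=0$.

Both equations hold modulo $p$ on $X$. For the first, this is because $\sum_jj^2\equiv0$, and for the second it is Lemma~\ref{lem:key}. Recall that $x_0=-x_1-\dots-x_{p-1}$. On $X$ we have
\[
\frac{\partial Q}{\partial x_j}=x_j-x_0\equiv-j,\qquad
\frac{\partial\,g(y(x))}{\partial x_j}\equiv-\frac1j-\sum_{i=1}^{p-1}\frac1i\equiv-\frac1j\pmod p .
\]
The minor of the Jacobian matrix for $j=1,2$ is congruent to $-3/2$, which is a unit since $p\ge5$. Hensel's lemma provides $\xi$.

\medskip
(3) Let $U$ be the open cone defined by $x_0-x_j>\sqrt{Q(x)}$ for all $j\ge1$. It contains $(p-1,-1,\dots,-1)$. Suppose that $N>p^4$ and that Lemma~\ref{lem:lattice} applies to $\xi$ and $m=p^h$. For the resulting vector $x$, the point $y(x)$ is admissible and $g(y(x))\equiv g(y(\xi))=0\pmod{p^h}$. By (1) and Lemma~\ref{lem:degree},
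\[
R_p(\Alt(n))\ge p^h/C .
\]
By Lemma~\ref{lem:lattice}$(i)$, this holds for each fixed $h$ and all large $n$. If $p\ge7$, we may assume that $\varepsilon<1/4$. Lemma~\ref{lem:lattice}$(ii)$ then allows us to take for $p^h$ the largest power of $p$ not exceeding $n^{1/4-\varepsilon/2}$. This gives the second assertion.
\end{proof}

\section{Sylow $p$-subgroups of given order}\label{sec:Sylow}

Let $p$ be odd and let $q$ be a prime power of multiplicative order $e\ge2$ modulo $p$. In this section $\chi^\lambda$ is the unipotent character of $\GL_n(q)$ labelled by $\lambda$, with $\chi^{(n)}$ trivial, and $\varphi^\lambda$ is the corresponding irreducible Brauer character. By the work of Dipper and James \cite{DJ},
\[
(\chi^\lambda)^\circ=\sum_\mu d_{\lambda\mu}\varphi^\mu,
\]
where $\mu\unrhd\lambda$ runs over partitions with the same $e$-core as $\lambda$. If $\mu$ is $e$-regular, then $d_{\lambda\mu}$ is the corresponding decomposition number of the Hecke algebra of $\Sym(n)$ with parameter $q$ in characteristic $p$.

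The centre of $\GL_n(q)$ lies in the kernel of $\varphi^\mu$, and $\GL_n(q)/\SL_n(q)$ is a cyclic $p'$-group. So $\varphi^\mu$ lies over an irreducible Brauer character of $\PSL_n(q)$ whose degree has the same $p$-part.

We need the decomposition numbers in a block of $e$-weight two. Remove two rim $e$-hooks in succession from a partition $\lambda$ in the block, and let $\partial\lambda$ be the absolute difference of their leg lengths. The partitions with $\partial\lambda=0$ are coloured as follows. If $\lambda$ has two hooks of length $e$, it is black when the larger of their leg lengths is even. If $\lambda$ has a hook of length $2e$, it is black when the leg length of that hook is $0$ or $3$ modulo $4$. Otherwise it is white. A \emph{class} consists of all partitions in the block with a given positive value of $\partial$, or with $\partial=0$ and a given colour.

\begin{lemma}\label{lem:Richards}
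Each class is totally ordered by dominance. An $e$-regular partition $\mu$ in the block has a next smaller partition $\mu^-$ in its class. We have $d_{\lambda\mu}=1$ if $\lambda\in\{\mu,\mu^-\}$, or if $\mu^-\lhd\lambda\lhd\mu$ and $|\partial\lambda-\partial\mu|=1$. For all other $\lambda$ in the block, $d_{\lambda\mu}=0$.
\end{lemma}

\begin{proof}
See Richards \cite[Section 4]{Richards}; recall that $p$ is odd.
\end{proof}

Take $n=2e$, and write $\alpha_k=(2e-k,1^k)$ and $\beta_k=(e,e-k+1,1^{k-1})$.

\begin{lemma}\label{lem:GL}
If $2\le j\le e-2$, then $\varphi^{\beta_j}$ lies in the principal block of $\GL_{2e}(q)$, and
\[
(-1)^{j-1}\varphi^{\beta_j}(1)=2+\sum_{k=1}^j(-1)^k\bigl(\chi^{\alpha_k}(1)-\chi^{\beta_k}(1)\bigr).
\]
\end{lemma}

\begin{proof}
There are $2e+\binom e2$ partitions of $2e$ with empty $e$-core. They are the hooks $\alpha_k$ with $0\le k<2e$ and the partitions
\[
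\gamma_{i,k}=(e-i,\,e-k+1,\,2^i,\,1^{k-i-1}),\qquad0\le i<k<e .
\]
Note that $\beta_k=\gamma_{0,k}$, and that $\alpha_k$ and $\gamma_{i,k}$ have $k+1$ parts. We have $\partial\alpha_k=k$ for $k<e$. The two $e$-hooks of $\gamma_{i,k}$ have leg lengths $i+1$ and $k-1$. Removing the first leaves $(e-k,1^k)$, so $\partial\gamma_{i,k}=k-i-1$. Thus $\alpha_0$ is black, and $\gamma_{i,i+1}$ is black exactly when $i$ is odd. Ordering each class by the number of parts, we find
\begin{gather*}
\alpha_0^-=\gamma_{1,2},\qquad \alpha_k^-=\beta_{k+1}\quad(1\le k\le e-2),\\
\beta_1^-=\gamma_{2,3},\qquad \beta_k^-=\gamma_{1,k+1}\quad(2\le k\le e-2).
\end{gather*}

The partitions in the block which dominate $\beta_j$ are the $\alpha_k$ and $\beta_k$ with $k\le j$, and these are $e$-regular. Put $A_k=\varphi^{\alpha_k}$ and $B_k=\varphi^{\beta_k}$, so that $A_0$ is trivial. Lemma~\ref{lem:Richards} yields
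\begin{align*}
(\chi^{\alpha_k})^\circ&=A_k+A_{k-1}&&(1\le k\le j),\\
(\chi^{\beta_1})^\circ&=B_1+A_1,\\
(\chi^{\beta_2})^\circ&=B_2+B_1+A_2+A_1+A_0,\\
(\chi^{\beta_k})^\circ&=B_k+B_{k-1}+A_k+A_{k-1}&&(3\le k\le j).
\end{align*}
These equations link $B_j$ to $A_0$, and their alternating sum gives the formula.
\end{proof}

The following is Theorem C.

\begin{theorem}\label{th:C}
Let $p\ge7$ and $h\ge2$. For a set of primes $q$ of positive density, $\PSL_{2p-2}(q)$ has Sylow $p$-subgroups isomorphic to $C_p\times C_p$ and has an irreducible Brauer character $\varphi$ in its principal block with $\varphi(1)_p=p^h$.
\end{theorem}

\begin{proof}
Let $e=p-1$, and let $j$ be the integer with $3j+2\in\{p,2p\}$. Since $p\ge7$, we have $2\le j\le e-2$. Write $\br i=T^i-1$ for an indeterminate $T$. By the hook formula for unipotent degrees, $\chi^{\alpha_k}(1)=a_k(q)$ and $\chi^{\beta_k}(1)=b_k(q)$, where $a_k,b_k\in\ZZ[T]$ are given by
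\[
a_k=T^{k(k+1)/2}\prod_{i=1}^k\frac{\br{2e-i}}{\br i},\qquad
b_k=T^{e+k(k-1)/2}\,\frac{\br{2e}}{\br e}\,\frac{\br k}{\br{e+k}}\,
\frac{\prod_{i=1}^{e-1}\br{e+i}}{\prod_{i=1}^{e-k}\br i\prod_{i=1}^{k-1}\br i}.
\]
Put $F=2+\sum_{k=1}^j(-1)^k(a_k-b_k)$. By Lemma~\ref{lem:GL}, $\varphi^{\beta_j}(1)=\pm F(q)$ whenever $q$ has order $e$ modulo $p$. Let $\zeta\in\ZZ_p$ be a root of unity of order $e$.

\medskip
(1) $v(F(\zeta))=v(F(\zeta^{-1}))=1$.

At $T=\zeta$ we have $\br{e+i}=\br i$ and $\br{e-i}=-\zeta^{-i}\br i$, while $\br{2e}/\br e=T^e+1$ takes the value $2$. Hence $a_k(\zeta)=(-1)^k$ and $b_k(\zeta)=2(-1)^{k-1}$. So $F(\zeta)=3j+2$, and the same holds for $\zeta^{-1}$.

\medskip
(2) At least one of $F'(\zeta)$ and $F'(\zeta^{-1})$ is a unit.

The polynomials $u=a_k$ and $u=b_k$ satisfy $u(T)=T^su(1/T)$, with $s=2ek$ and $s=e(e+k)$ respectively. Differentiating and using $\zeta^s=1$, we get $\zeta u'(\zeta)+\zeta^{-1}u'(\zeta^{-1})=s\,u(\zeta)$. Therefore
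\[
\zeta F'(\zeta)+\zeta^{-1}F'(\zeta^{-1})=\sum_{k=1}^j\bigl(2ek+2e(e+k)\bigr)=2ej(j+p),
\]
which is prime to $p$.

\medskip
(3) Replacing $\zeta$ by $\zeta^{-1}$ if necessary, we may assume that $F'(\zeta)$ is a unit. Let $\eta$ be the zero of $F$ given by Lemma~\ref{lem:Hensel}. By (1), $v(\eta-\zeta)=1$. By Dirichlet's theorem, the primes $q\equiv\eta+p^h\pmod{p^{h+1}}$ have positive density. For such $q$ we have $v(F(q))=h$.

Since $h\ge2$, we also have $v(q-\zeta)=1$. So $q$ has order $e$ modulo $p$, and $(q^e-1)_p=p$. It follows that $|\GL_{2e}(q)|_p=p^2$, and the subgroup $\GL_1(q^e)\times\GL_1(q^e)$ contains a Sylow $p$-subgroup $C_p\times C_p$. As $p\nmid q-1$, the Sylow $p$-subgroups of $\PSL_{2e}(q)$ are isomorphic to it. Any irreducible Brauer character of $\PSL_{2e}(q)$ under $\varphi^{\beta_j}$ now has the required properties.
\end{proof}

For the three remaining primes, Lemma~\ref{lem:Hensel} can be applied to degrees that are already in the literature.

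\begin{lemma}\label{lem:small}
$M(2^6)=M(3^5)=M(5^3)=\infty$.
\end{lemma}

\begin{proof}
In each case we find a unit $\eta\in\ZZ_p$ at which a Brauer character degree, viewed as a polynomial in $q$, vanishes. We also check that $|G|_p$ has the stated value for all $q$ close to $\eta$. By Dirichlet's theorem, $\eta$ is a $p$-adic limit of primes $q$, and the lemma follows.

$(i)$ Let $p=2$ and $G=\PSp_4(q)$ with $q\equiv5\pmod8$. Then $|G|_2=2^6$. By \cite{White}, $G$ has an irreducible Brauer character of degree
\[
\tfrac12q(q^2+1)-1=\tfrac12(q-1)(q^2+q+2).
\]
At $T=5$, the polynomial $T^2+T+2$ has value $32$ and derivative $11$. So it has a zero $\eta\equiv5\pmod{32}$.

$(ii)$ Let $p=3$ and $G=G_2(q)$ with $(q+1)_3=9$. Then $|G|_3=3^5$. By \cite{HS} (see also the table of $3$-Brauer degrees in \cite{Nguyen}), $G$ has an irreducible Brauer character of degree
\[
\tfrac16(q^2-1)(q^3+3q^2-q+6).
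\]
At $T=-1$, the polynomial $T^3+3T^2-T+6$ has value $9$ and derivative $-4$. So it has a zero $\eta$ with $v(\eta+1)=2$.

$(iii)$ Let $p=5$ and $G=\PSL_6(q)$ with $(q+1)_5=5$. Then $|G|_5=5^3$ and $e=2$. By \cite{James2}, $\varphi^{(4,2)}=(\chi^{(4,2)}-\chi^{(5,1)}+\chi^{(6)})^\circ$, which has degree
\[
q^8+q^7+2q^6+q^4-q+1 .
\]
At $-1$ this polynomial has value $5$ and derivative $-18$. So it has a zero $\eta$ with $v(\eta+1)=1$.
\end{proof}

For example, $\PSp_4(37)$ has an irreducible $2$-Brauer character of degree $2^8\cdot99$. Its Sylow $2$-subgroups are as small as they can be in a counterexample to \eqref{eq:Feit}.

\begin{lemma}\label{lem:32}
Let $p=2$ and $|G|_2\le32$. Then $\varphi(1)_2\le|G|_2$ for all $\varphi\in\IBr(G)$.
\end{lemma}

\begin{proof}
We show more generally that $m_2\le|G|_2$ whenever $m$ is the dimension of a simple module for a twisted group algebra of $G$ over $\overline{\FF}_2$. Let $G$ be a counterexample of least order.

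Suppose that $1<N<G$ is a normal subgroup. By Clifford theory, $m=|G:J|\,m'm''$ for some $N\le J\le G$, where $m'$ and $m''$ are dimensions of simple modules for twisted group algebras of $N$ and $J/N$. Minimality gives $m_2\le|G|_2$, a contradiction. So $G$ is simple, and clearly nonabelian. Thus $m$ is an irreducible Brauer character degree of a covering group of $G$ with centre of odd order.

By the classification and the order formulas, $G$ is one of
\[
\PSL_2(2^k)\ (k\le5),\quad J_1,\quad{}^2G_2(q),\quad\Alt(7),\quad M_{11},\quad\PSL_2(q),\quad\PSL_3^\epsilon(q),
\]
where $q$ is odd and $\epsilon=\pm$ distinguishes linear and unitary groups.

$(i)$ The first three have abelian Sylow $2$-subgroups. By \cite{XZZ}, the inequality in \eqref{eq:Feit} holds in all $2$-blocks with abelian defect groups.

$(ii)$ For $\Alt(6)$, $\Alt(7)$, their triple covers, and $M_{11}$, the inequality is read off from \cite{ABC}. For $\PSL_2(q)$ with $q\ne9$ odd, we have $m\in\{1,(q-1)/2,q-1,q+1\}$ by \cite{Burk}. Hence $m_2\le(q^2-1)_2/2=|G|_2$.

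$(iii)$ Let $G=\PSL_3^\epsilon(q)$, let $H=\GL_3^\epsilon(q)$, and let $Z$ be the centre of $H$. Then $|G|_2=|H:Z|_2$, and $m$ divides $\theta(1)$ for some $\theta\in\IBr(H)$. By the Jordan decomposition of blocks \cite{BR}, $\theta(1)_2=|H:K|_2\,\psi(1)_2$. Here $K$ is the centralizer in $H$ of a semisimple element of odd order, and $\psi$ is a unipotent Brauer character of $K$. It suffices to show that $\psi(1)_2\le|K:Z|_2$.

If $K$ is a torus, then $\psi(1)=1$. If $K\cong\GL_2^\epsilon(q)\times\GL_1^\epsilon(q)$, then $\psi(1)\in\{1,q-1\}$. If $K=H$ and $\epsilon=+$, then $\psi(1)\in\{1,\,q^2+q,\,q^3-1\}$ by \cite{James2}. If $K=H$ and $\epsilon=-$, then
\[
\psi(1)\in\{1,\ q^2-q,\ (q-1)(q^2+1),\ (q-1)(q^2-q+1)\}
\]
by \cite{Erdmann1,Hiss}. In the last three cases $\psi(1)_2\le(q^2-1)_2\le|K:Z|_2$. So no counterexample exists.
\end{proof}

It remains to assemble Theorem D.

\begin{theorem}
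Let $p^a\notin\{9,25,27,81\}$. If $a\le1$, or if $p=2$ and $a\le5$, then $M(p^a)=p^a$. Otherwise $M(p^a)=\infty$.
\end{theorem}

\begin{proof}
The case $a=0$ is clear. For $a\ge1$, the Steinberg character of $\SL_2(p^a)$ shows that $M(p^a)\ge p^a$. Irreducible Brauer characters in blocks with cyclic defect groups have height zero \cite{Roth}, so $M(p)=p$. By Lemma~\ref{lem:32}, $M(2^a)=2^a$ for $a\le5$.

Taking direct products with $C_p$ gives $M(p^{a+1})\ge M(p^a)$. The remaining cases therefore follow from Theorem~\ref{th:C} if $p\ge7$, and from Lemma~\ref{lem:small} if $p\le5$.
\end{proof}

\end{document}
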